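# BFGS at non-isolated minima: when is the convergence superlinear?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical superlinear convergence theorems for BFGS and DFP need a nonsingular Hessian at the solution, which excludes every problem with a continuum of minimizers. We replace nonsingularity by the Polyak–Łojasiewicz (PŁ) inequality, without assuming convexity. Locally, every method in the convex Broyden class still converges Q-superlinearly, at a rate $(K/k)^k$. For BFGS, $K$ involves the rank of the Hessian instead of the dimension. By contrast, Powell's theorem that every convergent BFGS run is superlinear does not extend: it fails for a globally PŁ polynomial in four variables. We characterize the convergent runs that eventually take unit steps and converge superlinearly, and give a restart rule that removes the failure.

## 1. Introduction

### Setting

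Let $f\in C^1(\mathbb R^n)$. Write $g_k=\nabla f(x_k)$, $s_k=x_{k+1}-x_k$ and $y_k=g_{k+1}-g_k$. Starting from $x_0$ and $B_0\succ0$, the convex Broyden class iterates

$$x_{k+1}=x_k+\alpha_kd_k,\qquad d_k=-B_k^{-1}g_k,\qquad B_{k+1}=(1-\phi_k)B_k^{\rm BFGS}+\phi_kB_k^{\rm DFP},$$

where $\phi_k\in[0,1]$ and

$$B^{\rm BFGS}=B-\frac{Bss^\top B}{s^\top Bs}+\frac{yy^\top}{y^\top s},\qquad
B^{\rm DFP}=\Big(I-\frac{ys^\top}{y^\top s}\Big)B\Big(I-\frac{sy^\top}{y^\top s}\Big)+\frac{yy^\top}{y^\top s}.$$

BFGS is the case $\phi_k\equiv0$. Fix $0<c_1<1/2$ and $c_1<c_2<1$. The step size $\alpha_k>0$ satisfies the Wolfe conditions

$$f(x_{k+1})\le f(x_k)+c_1g_k^\top s_k,\qquad g_{k+1}^\top s_k\ge c_2g_k^\top s_k .$$

We require $\alpha_k=1$ whenever the unit step satisfies the strong Wolfe conditions, that is, the first inequality and $|g_{k+1}^\top s_k|\le c_2|g_k^\top s_k|$. This covers weak and strong Wolfe searches that try the unit step first.

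A *run* is an infinite sequence generated in this way, so $g_k\neq0$ for all $k$. Runs are invariant under linear changes of variables. We write $\kappa(B)=\|B\|\|B^{-1}\|$.

A local minimizer $\bar x$ is a **PŁ minimizer** if, near $\bar x$, the function $f$ is $C^2$ with Lipschitz Hessian and
$$|\nabla f(x)|^2\ge2\mu\,(f(x)-f(\bar x))$$
for some $\mu>0$. Non-isolated PŁ minimizers arise from overparameterization and from continuous symmetries [15]. Unless the set of minimizers is flat near $\bar x$, the function is nonconvex in every neighborhood of $\bar x$.

### Previous results

Suppose first that $\nabla^2f(\bar x)\succ0$. Local superlinear convergence goes back to Broyden, Dennis and Moré [2], and to Griewank and Toint [8] for the convex class. Powell [14] proved that every BFGS run converging to $\bar x$ does so Q-superlinearly; see also [3, 4]. Explicit rates are due to Rodomanov and Nesterov [17] and Jin and Mokhtari [10]. Jin, Jiang and Mokhtari [9] obtained the rate $(K/k)^k$ for BFGS with Wolfe steps on strongly convex functions. Their $K$ blows up as the Hessian becomes singular.

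At non-isolated solutions, superlinear convergence is known for methods that evaluate Hessians or Jacobians. These include Levenberg–Marquardt [18], cubic regularization [13, 19], trust regions with truncated conjugate gradients [16], and Newton-MINRES [20]. The framework of [1] allows non-isolated minima, but its theorem on quasi-Newton directions assumes nonsingularity.

For unmodified BFGS under PŁ, the best rate I know is linear. It is the global rate of Ding, Jin, Yang and Zhou [7] for convex functions with Lipschitz gradient. To my knowledge, it was open whether the superlinear theorems of [2] and [14] extend to PŁ minimizers. We answer both questions.

### New results

**Theorem 1 (local superlinear convergence).** Let $\bar x$ be a PŁ minimizer and let $\Lambda\ge1$. There are a neighborhood $V$ of $\bar x$ and constants $C,K$ with the following property. Consider any run of the convex Broyden class with $x_0\in V$, $\Lambda^{-1}I\preceq B_0\preceq\Lambda I$, and $f(x_k)\ge f(\bar x)$ for all $k$. Then:

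1. $x_k$ converges to a local minimizer $x_\infty$, with $|x_\infty-x_0|\le C|g_0|$ and $\|B_k\|,\|B_k^{-1}\|\le C$.
2. $\alpha_k=1$ for all large $k$, and $|x_{k+1}-x_\infty|/|x_k-x_\infty|\to0$.
3. $f(x_k)-f(\bar x)\le (K/k)^k\,(f(x_0)-f(\bar x))$ for all $k\ge1$.

For BFGS, part 3 holds with
$$K=C_0(1+\Psi),\qquad \Psi=\sum_{i=1}^r\big(h_i^{-1}-1+\log h_i\big).$$
Here $r=\operatorname{rank}\nabla^2f(\bar x)$, the $h_i$ are the nonzero eigenvalues of $B_0^{-1}\nabla^2f(\bar x)$, and $C_0$ depends only on $c_1,c_2$.

The condition $f(x_k)\ge f(\bar x)$ only excludes a jump of the line search into a lower basin. It is automatic if $\bar x$ is a global minimizer or an accumulation point of the run. If the nonzero Hessian eigenvalues lie in $[\mu,L]$ and $B_0=\mu I$, then $\Psi\le r\log(L/\mu)$.

**Theorem 2 (characterization).** Let a BFGS run, with arbitrary $x_0$ and $B_0$, converge to a PŁ minimizer $\bar x$. The following are equivalent:

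- (a) $\kappa(B_k)\,|g_k|\to0$;
- (b) $\|B_k\|+\|B_k^{-1}\|$ is bounded along a subsequence;
- (c) $\|B_k\|+\|B_k^{-1}\|$ is bounded;
- (d) $\alpha_k=1$ for all large $k$, and $x_k\to\bar x$ Q-superlinearly.

If $f$ is convex near $\bar x$, all four hold.

**Theorem 3 (failure without convexity).** In each of the following cases there is a BFGS run with $B_0=I$, all of whose steps are unit steps satisfying the strong Wolfe conditions, that converges to a global PŁ minimizer with
$$f(x_k)-\min f=\rho^{2k}(f(x_0)-\min f)\quad\text{for some }\rho\in(0,1).$$

1. For $c_1\le0.06$ and $c_2\ge1/3$, the function $f$ is a polynomial on $\mathbb R^4$ that satisfies the PŁ inequality globally.
2. For any admissible $c_1,c_2$, the function $f$ is defined on $\mathbb R^3$ and has locally Lipschitz Hessian, and $\kappa(B_k)|g_k|$ is bounded.

Part 1 includes the usual values $c_1=10^{-4}$, $c_2=0.9$. Part 2 shows that $o(1)$ cannot be replaced by $O(1)$ in condition (a). The tails of these runs show that $V$ must depend on $\Lambda$ in Theorem 1.

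**Corollary 4 (restarts).** Let $f$ be bounded below with locally Lipschitz Hessian, and suppose $|\nabla f|^2\ge2\mu(f-\inf f)$ on $\mathbb R^n$. Fix $\bar\kappa\ge1$. Run BFGS, but reset $B_k$ to $I$ whenever $\kappa(B_k)>\bar\kappa(1+|g_k|^{-1/2})$. From any $x_0$ and $B_0$, only finitely many resets occur, and the iterates reach a global minimizer or converge to one Q-superlinearly.

### Method

The starting point is an idea of Rebjock and Boumal [16]. Near a PŁ minimizer, the gradient has only a second-order component in the flat directions. They use this to compare conjugate gradients on the singular problem with conjugate gradients on a positive definite reference problem.

A Broyden update is also built from gradients, so it barely changes the action of $B_k$ on the flat directions. We use the limit of that action to build a positive definite reference Hessian, which depends on the run. The secant pairs fit this matrix up to summable errors.

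We also use the potential $\psi(B)=\operatorname{tr}B-n-\log\det B\ge0$ of Byrd and Nocedal [3]. Orbits generated by a linear symmetry appear in the nonconvergence examples of Dai [5, 6] and Mascarenhas [12]. Our orbits converge to a minimizer, and we construct them from Schur–Cohn matrices.

## 2. Preliminaries

Let $S$ be the set of local minimizers with value $f(\bar x)$. We use the following result of Rebjock and Boumal [15, §2]. If $f$ is $C^2$ and PŁ around $\bar x$, then near $\bar x$:

- $S$ is a $C^1$ submanifold, and $\ker\nabla^2f(p)=T_pS$ for $p\in S$;
- $|\nabla f(x)|\ge\mu\operatorname{dist}(x,S)$ and $f(x)-f(\bar x)\ge\frac\mu2\operatorname{dist}(x,S)^2$.

Fix a small closed ball $U'$ around $\bar x$ on which these facts and the definition of a PŁ minimizer apply. Let $U$ be the concentric closed ball with a third of the radius. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants independent of the iteration index.

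For $p\in S\cap U'$, the matrix $A_p=\nabla^2f(p)$ is positive semidefinite of rank $r$. For $x\in U'$,

$$\operatorname{dist}(x,S)^2\asymp|\nabla f(x)|^2\asymp f(x)-f(\bar x),\qquad |\nabla f(x)-A_p(x-p)|\lesssim|x-p|^2. \tag{1}$$

If $p$ is a nearest point of $S$ to $x\in U$, then $x-p\perp T_pS$, so $x-p\in\operatorname{range}A_p$.

Put
$$\delta_k=f(x_k)-f(\bar x),\qquad D_k=-g_k^\top s_k,\qquad Y_k=y_k^\top s_k,\qquad \kappa_k=\kappa(B_k).$$
We have $B_ks_k=-\alpha_kg_k$ and $|Bs|^2|s|^2\le\kappa(B)(s^\top Bs)^2$. With the Wolfe conditions, this gives

$$\delta_k-\delta_{k+1}\ge c_1D_k,\qquad Y_k\ge(1-c_2)D_k,\qquad D_k\ge\kappa_k^{-1/2}|g_k||s_k|. \tag{2}$$

If $x_k\in U$ and $\delta_{k+1}\ge0$, then (1) and (2) give

$$D_k\lesssim|g_k|^2,\qquad |s_k|^2\lesssim\kappa_kD_k\lesssim\kappa_k|g_k|^2. \tag{3}$$

If also $x_{k+1}\in U$, then $|g_{k+1}|,|y_k|\lesssim|g_k|$ by monotonicity of $\delta_k$, and $Y_k\lesssim|s_k|^2$.

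Let $\mathcal P_m=\{B:m^{-1}I\preceq B\preceq mI\}$. If in addition $B_k\in\mathcal P_m$, then $|s_k|^2\gtrsim Y_k\gtrsim D_k\gtrsim|g_k||s_k|$. Hence

$$|s_k|\asymp|g_k|,\qquad D_k\asymp Y_k\asymp|g_k|^2,\qquad\alpha_k\asymp1,\qquad\delta_{k+1}\le\theta\delta_k, \tag{4}$$

where the constants and $\theta<1$ depend on $m$.

## 3. Proof of Theorem 1

All constants in this section are independent of the run.

### The reference Hessian

For $p\in S\cap U'$, let the columns of $Z$ be an orthonormal basis of $\ker A_p$. For $B\succ0$ define

$$\mathcal A(p,B)=A_p+BZ(Z^\top BZ)^{-1}Z^\top B.$$

If $r=n$, the second term is absent. A vector annihilated by both terms has the form $Zc$ with $Z^\top BZc=0$, so it is zero. Thus $\mathcal A(p,B)\succ0$. This matrix does not depend on the choice of $Z$. It is continuous in $(p,B)$ because $A_p$ has constant rank.

**Lemma 5.** Let $1\le J\le\infty$. Suppose that $x_j,x_{j+1}\in U$ and $B_j\in\mathcal P_m$ for all $j<J$. Let $p$ be a nearest point of $S$ to $x_J$. If $J=\infty$, let $p=\lim x_j$, which exists and lies in $S$. Then there is a symmetric matrix $\hat A$ such that, for all $j<J$,

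$$|x_j-p|\lesssim|g_j|,\qquad\|\hat A-\mathcal A(p,B_0)\|\lesssim|g_0|,$$
$$|(\hat A-A_p)s_j|+|y_j-\hat As_j|\lesssim|g_j||s_j|. \tag{5}$$

The constants depend on $m$ but not on $J$.

*Proof.* By (1) and (4), $|g_i|\lesssim\theta^{(i-j)/2}|g_j|$ for $j\le i\le J$. Summing the step lengths and using (1) at $x_J$ gives $|x_j-p|\lesssim|g_j|$ for $j\le J$. It also gives convergence to a point of $S$ when $J=\infty$. By (1),

$$|y_j-A_ps_j|\lesssim|g_j|^2,\qquad|Z^\top g_j|+|Z^\top y_j|\lesssim|g_j|^2. \tag{6}$$

By (4), $B_{j+1}-B_j$ is a linear combination of $g_jg_j^\top$, $g_jy_j^\top+y_jg_j^\top$ and $y_jy_j^\top$ with coefficients $O(|g_j|^{-2})$. So (6) gives
$$\|(B_{j+1}-B_j)Z\|\lesssim|g_j|.$$
Let $F=B_JZ$, or $F=\lim B_jZ$ if $J=\infty$. Summing gives $\|F-B_jZ\|\lesssim|g_j|$. Therefore
$$F^\top s_j=-\alpha_jZ^\top g_j+(F-B_jZ)^\top s_j=O(|g_j|^2).$$
Set $\hat A=A_p+F(Z^\top B_0Z)^{-1}F^\top$. All the claims follow, since $|s_j|\asymp|g_j|$. ∎

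### One update

The next lemma is a form of the classical bounded deterioration estimates; compare [3, 8, 17].

**Lemma 6.** Let $B\in\mathcal P_m$, $s\ne0$ and $|y-s|\le\varepsilon|s|$ with $\varepsilon\le1/6$. Let $B_+$ be the update with parameter $\phi\in[0,1]$, and let $\eta=|(B-I)s|/|s|$. Then $B_+\in\mathcal P_{m(1+3\varepsilon)/(1-3\varepsilon)}$, and
$$\min(\eta^2,1)\le4\Gamma\,(\psi(B)-\psi(B_+))+C(n,m)\,\varepsilon .$$
This holds with $\Gamma=2m$, and also with $\Gamma=1$ if $\phi=0$.

*Proof.* Let $e=y-s$ and
$$G=I+\frac{es^\top+se^\top}{|s|^2}-\frac{e^\top s}{|s|^4}ss^\top .$$
Then $Gs=y$ and $\|G-I\|\le3\varepsilon$. Put $\tilde B=G^{-1/2}BG^{-1/2}$, and define $\tilde B_+$ likewise. In these coordinates $s$ and $y$ both become $\tilde s=G^{1/2}s$. In an orthonormal basis starting with $\tilde s/|\tilde s|$,
$$\tilde B=\begin{pmatrix}b&v^\top\\v&W\end{pmatrix},\qquad\tilde B_+=\begin{pmatrix}1&0\\0&W_\phi\end{pmatrix},\qquad W_\phi=W-(1-\phi)\frac{vv^\top}b .$$

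We have $W_0\preceq W_\phi\preceq W$. Also, $W$ and $W_0^{-1}$ are principal blocks of $\tilde B$ and $\tilde B^{-1}$. So the spectrum of $\tilde B_+$ lies in the convex hull of $1$ and the spectrum of $\tilde B$. This proves the first claim.

Next, $\det\tilde B=b\det W_0$ and $\|W_\phi\|\le2m$. Hence
$$\Delta:=\psi(\tilde B)-\psi(\tilde B_+)=b-1-\log b+(1-\phi)\frac{|v|^2}b-\log\Big(1-\phi\frac{v^\top W_\phi^{-1}v}b\Big)\ge b-1-\log b+\frac{|v|^2}{\Gamma b}.$$

Let $\tilde\eta^2=(b-1)^2+|v|^2=|(\tilde B-I)\tilde s|^2/|\tilde s|^2$. If $b\le2$, then $b-1-\log b\ge(b-1)^2/4$, so $\tilde\eta^2\le4\Gamma\Delta$. If $b>2$, then $\Delta>1/4$. In both cases $\min(\tilde\eta^2,1)\le4\Gamma\Delta$. Removing the tildes changes each side by at most $C(n,m)\varepsilon$. ∎

### Step 1: the matrices stay bounded

By compactness, choose $\Lambda_1\ge2$ such that $\mathcal A(p,B)\in\mathcal P_{\Lambda_1/2}$ for all $p\in S\cap U'$ and $B\in\mathcal P_\Lambda$. Put $m=2\Lambda\Lambda_1^2$. We show by induction that $x_j\in U$ and $B_j\in\mathcal P_m$ for all $j$, provided $V$ is small enough.

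Suppose this holds for $j<J$. Then (3) applies for $j<J$, and (4) applies for $j<J-1$. So $\sum_{j<J}|s_j|\lesssim|g_0|$, and $x_J\in U$.

Lemma 5 now gives a matrix $\hat A$, which lies in $\mathcal P_{\Lambda_1}$ when $V$ is small. In the variables $\hat x=\hat A^{1/2}x$, we have $\hat B_0\in\mathcal P_{\Lambda\Lambda_1}$ and
$$|\hat y_j-\hat s_j|\le\varepsilon_j|\hat s_j|\quad(j<J),\qquad\sum_{j<J}\varepsilon_j\lesssim|g_0|.$$
For small $V$, the product of the factors $(1+3\varepsilon_j)/(1-3\varepsilon_j)$ is at most $2$. Lemma 6 gives $\hat B_J\in\mathcal P_{2\Lambda\Lambda_1}$, so $B_J\in\mathcal P_m$.

None of the conditions on $V$ depends on $J$, so the induction is complete. The argument also applies to any finite initial segment of a run. Lemma 5 with $J=\infty$ proves part 1.

### Step 2: the rate

Take $p=x_\infty$ and $\hat A$ from Lemma 5 with $J=\infty$. Work in the variables $\hat x=\hat A^{1/2}x$ and drop the hats.

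The vector $d_k$ is parallel to $s_k$, and $|d_k|\asymp|g_k|$. So (1) and (5) give

$$|\nabla f(x_k+td_k)-g_k-td_k|\le\varepsilon_k|d_k|\quad(0\le t\le1),\qquad|y_k-s_k|\le\varepsilon_k|s_k|, \tag{7}$$

with $\varepsilon_k=O(|g_k|)$.

Summing (5) over $j\ge k$ gives $(I-A_p)(x_k-p)=O(|g_k|^2)$. Taylor's formula at $p$ then gives
$$g_k=x_k-p+O(|g_k|^2),\qquad\delta_k=\tfrac12|g_k|^2+O(|g_k|^3).$$
After shrinking $V$, we have $\frac14|g_k|^2\le\delta_k\le|g_k|^2$.

Let $\beta_k=\varepsilon_k+|(B_k-I)d_k|/|d_k|$. Summing the inequality of Lemma 6 gives

$$\sum_{k\ge0}\min(\beta_k^2,1)\le8\Gamma\,\psi(B_0)+O(|g_0|), \tag{8}$$

with $\Gamma=4\Lambda\Lambda_1$ in general and $\Gamma=1$ for BFGS. Since $g_k=-B_kd_k$, (7) yields
$$-g_k^\top d_k\ge(1-\beta_k)|d_k|^2,\qquad|\nabla f(x_k+d_k)|\le\beta_k|d_k|,$$
$$f(x_k+d_k)-f(x_k)\le g_k^\top d_k+(\tfrac12+\beta_k)|d_k|^2 .$$

Choose $\bar\beta\in(0,1/4]$, depending only on $c_1,c_2$, such that
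$$\tfrac12+\bar\beta\le(1-c_1)(1-\bar\beta),\qquad\bar\beta\le c_2(1-\bar\beta).$$
If $\beta_k\le\bar\beta$, the unit step satisfies the strong Wolfe conditions. Then
$$\alpha_k=1,\qquad |g_{k+1}|\le2\beta_k|g_k|,\qquad\delta_{k+1}\le16\beta_k^2\delta_k.$$
By (8), $\beta_k\to0$. Since $|x_k-p|\asymp|g_k|$, part 2 follows.

If $\beta_k>\bar\beta$, we still have $\delta_{k+1}\le\delta_k$. So $\delta_{k+1}\le\bar\beta^{-2}\min(\beta_k^2,1)\,\delta_k$ for every $k$. The inequality of arithmetic and geometric means, with (8), gives
$$\frac{\delta_k}{\delta_0}\le\Big(\frac{8\Gamma\psi(B_0)+O(|g_0|)}{\bar\beta^2k}\Big)^k.$$
This proves part 3.

It remains to identify the constant. In the original variables, the term $\psi(B_0)$ above is $\psi(\hat A^{-1/2}B_0\hat A^{-1/2})$. As $V$ shrinks, $\hat A\to\mathcal A(\bar x,B_0)$ uniformly over runs. The matrix $B_0^{-1/2}\mathcal A(\bar x,B_0)B_0^{-1/2}$ is the sum of $B_0^{-1/2}A_{\bar x}B_0^{-1/2}$ and the orthogonal projector onto its kernel. Its eigenvalues are therefore $h_1,\dots,h_r,1,\dots,1$. So for BFGS and small $V$, the numerator above is at most $8(\Psi+1)$. ∎

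## 4. Proofs of Theorem 2 and Corollary 4

In this section constants may depend on the run.

Theorem 1, applied to a tail of the run, shows that (b) implies (c) and (d). Clearly (c) implies (a) and (b).

**(d) implies (a).** For large $k$ we have $\alpha_k=1$, so $D_k=g_k^\top B_k^{-1}g_k\ge|g_k|^2/\|B_k\|$. Hence
$$\|B_{k+1}\|\le\|B_k\|+\frac{|y_k|^2}{Y_k}\lesssim\|B_k\|,\qquad\frac{\det B_{k+1}}{\det B_k}=\frac{Y_k}{D_k}\ge1-c_2 .$$
So $\kappa_k\le\|B_k\|^n/\det B_k$ grows at most geometrically. By (d), $|g_k|$ decays faster than any geometric sequence.

**Either (a) or convexity implies (c).** Change variables so that $\nabla^2f(\bar x)$ is an orthogonal projector. Put $\varepsilon_k=|x_k-\bar x|+|x_{k+1}-\bar x|$, and
$$\gamma_k=\varepsilon_k+\kappa_k|g_k|\ \text{ in case (a)},\qquad\gamma_k=\varepsilon_k\ \text{ in the convex case}.$$
Then $\gamma_k\to0$. In the convex case, take $U'$ so small that $f$ is convex on it. We prove two estimates for large $k$, dropping the index $k$.

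*Claim 1: $|y|^2/Y\le1+O(\gamma)$.*

Let $G$ be the average of $\nabla^2f$ over the segment $[x_k,x_{k+1}]$, so that $y=Gs$. Then $-\nu I\preceq G\preceq\ell I$ with $\ell=1+O(\varepsilon)$ and some $\nu\ge0$.

In the convex case take $\nu=0$. In case (a), (3) gives $|s|^2\lesssim|g|$. Along the segment, $\nabla f$ differs from its linear interpolant by $O(|s|^2)$, so it is $O(|g|)$. By (1), every point of the segment is within $O(|g|)$ of $S$, where the Hessian is positive semidefinite. So we can take $\nu\lesssim|g|$. By (2) and (3), $\nu|s|^2\lesssim\kappa|g|D\lesssim\gamma Y$.

In both cases, $(\ell I-G)(G+\nu I)\succeq0$ gives
$$|y|^2\le(\ell-\nu)Y+\ell\nu|s|^2\le(1+O(\gamma))Y.$$

*Claim 2: $b:=|g|^2Y/D^2\ge1-O(\gamma)$.*

For $i\in\{k,k+1\}$, let $p_i$ be a nearest point of $S$ to $x_i$, and let $e_i=x_i-p_i$. Then $e_i\in\operatorname{range}A_{p_i}$ and $|e_i|\lesssim|g|$. The nonzero eigenvalues of $A_{p_i}$ are $1+O(\varepsilon)$. So $g_i=e_i+O(\varepsilon|g|)$ by (1). With $u=p_{k+1}-p_k=O(\varepsilon)$, we get
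$$s=u+y+O(\varepsilon|g|),\qquad g_i^\top u=e_i^\top A_{p_i}u+O(\varepsilon|g|^2).$$

In the convex case, the segment $[p_k,p_{k+1}]$ lies in $S$, so $A_{p_i}u=0$. In case (a), the gradient vanishes at both endpoints of this segment, so (1) and (3) give
$$|A_{p_i}u|\lesssim|u|^2\lesssim|s|^2+|g|^2\lesssim\gamma|g|.$$
In both cases $g_i^\top s=g_i^\top y+O(\gamma|g|^2)$ for $i=k,k+1$. Therefore
$$D=-g^\top y+O(\gamma|g|^2),\qquad Y=|y|^2+O(\gamma|g|^2).$$
By Cauchy–Schwarz, $D^2\le|g|^2Y+O(\gamma|g|^4)$. This proves the claim when $D\ge(1-c_2)|g|^2$. Otherwise $b\ge1$, because (2) gives

$$b\ge(1-c_2)|g|^2/D. \tag{9}$$

*Conclusion.* Let $a_k=|B_ks_k|^2/(s_k^\top B_ks_k)$. The BFGS update changes the trace by $|y_k|^2/Y_k-a_k$. It multiplies the determinant by $Y_k/(s_k^\top B_ks_k)=b_k/a_k$. By Claim 1,
$$\psi(B_{k+1})-\psi(B_k)=\frac{|y_k|^2}{Y_k}-a_k+\log a_k-\log b_k\le O(\gamma_k)-\log b_k .$$
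Summing and using Claim 2 gives

$$\psi(B_k)+\sum_{j<k}\max(\log b_j,0)\lesssim1+\sum_{j<k}\gamma_j . \tag{10}$$

The right side is $o(k)$. Since $\log\kappa(B)\lesssim1+\psi(B)$, we get $\kappa_k=e^{o(k)}$. Also, $b_j\le2$ for all but $o(k)$ indices $j<k$. At each large such index, (9), (1) and (2) show that $\delta_j$ shrinks by a fixed factor. So $|g_k|$ decays geometrically.

Consequently $\kappa_k|g_k|$ and $|s_k|\lesssim\kappa_k^{1/2}|g_k|$ decay geometrically, and so does $|x_k-\bar x|\le\sum_{j\ge k}|s_j|$. Thus $\sum\gamma_j<\infty$. Now (10) shows that $\psi(B_k)$ is bounded, which gives (c). ∎

**Proof of Corollary 4.** Assume the method does not terminate, and let $\delta_k=f(x_k)-\inf f$. The matrices actually used satisfy $\kappa_k\le\bar\kappa(1+|g_k|^{-1/2})$. With the PŁ inequality and $\delta_k\le\delta_0$, this gives $\kappa_k^{-1/2}|g_k|\gtrsim\delta_k^{5/8}$. By (2) and concavity,
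$$|s_k|\lesssim\delta_k^{-5/8}(\delta_k-\delta_{k+1})\lesssim\delta_k^{3/8}-\delta_{k+1}^{3/8}.$$
So $x_k$ converges to some $\bar x$. Also, $|s_k|^2\gtrsim Y_k\gtrsim\delta_k^{5/8}|s_k|$, which forces $\delta_k\to0$. Thus $\bar x$ is a global PŁ minimizer.

Suppose a reset occurs at a sufficiently large index $j$. Apply Step 1 of Section 3 with $\Lambda=1$. The subsequent unmodified iterations have $\kappa_k\le C$ and $|g_k|\le C|g_j|$, with $C$ independent of $j$. Since $|g_j|$ is small, no further reset is triggered. So there are finitely many resets. After the last one, condition (a) of Theorem 2 holds. ∎

## 5. Proof of Theorem 3

### Self-similar runs

For a real polynomial $W$ of degree $d$, let $W^*(\zeta)=\zeta^dW(1/\zeta)$. We use the Schur–Cohn theorem (see [11]): if all roots of $W$ lie in the open unit disc, then the $d\times d$ coefficient matrix of the polynomial
$$\frac{W^*(\zeta)W^*(\xi)-W(\zeta)W(\xi)}{1-\zeta\xi}$$
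is positive definite.

Let $0<\rho<1$. Let $T$ be a real monic polynomial of degree $n-2$ with $\sigma:=-T(0)\ne0$. Define

$$N=\zeta^2-\frac{1+\rho^2-\sigma^2}{\rho}\,\zeta+1,\qquad X=NT,\qquad P=\frac1\rho\Big(\frac{(1-\rho\zeta)T^*}{\sigma}+T\Big).$$

Then $P$ is monic of degree $n-1$, and $\rho P^*=(\zeta-\rho)T/\sigma+\zeta T^*$. Substitution gives

$$\sigma\zeta P+(\rho\zeta-1)P^*=X/\sigma. \tag{11}$$

Assume that the roots of $P$ lie in the open unit disc. Assume also that the roots $q$ of $X$ are simple, lie in the closed unit disc, and differ from $\rho$. Put

$$E_q=\frac{\sigma P^*(q)}{(q-\rho)X'(q)}. \tag{12}$$

Each $E_q$ is nonzero, because $P^*$ has no root in the closed unit disc.

Consider the $n$-dimensional real space of families $x=(x_q)_{X(q)=0}$ with $x_{\bar q}=\overline{x_q}$. Let $\mathbf 1$ be the family of ones, and let $(Rx)_q=(\rho/q)x_q$.

**Lemma 7.** Let $f$ be a $C^1$ function on this space with $f(Rx)=\rho^2f(x)$ near each point $R^k\mathbf 1$, $k\ge0$. Suppose that
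$$Df(\mathbf 1)[v]=\sum_qE_qv_q,\qquad(1-\rho^2)f(\mathbf 1)\ge c_1,\qquad|1-\sigma^2|\le c_2 .$$
Then, for some $B_0\succ0$, the sequence $x_k=R^k\mathbf 1$ is a BFGS run with unit steps satisfying the strong Wolfe conditions. With $M=\rho R^{-\top}$, it has
$$g_k=(\rho M)^kg_0,\qquad B_k=M^kB_0(M^k)^\top.$$

*Proof.* *Coordinates.* Identify real polynomials of degree less than $n$ with their coefficient vectors. Let $m(\zeta)=(1,\zeta,\dots,\zeta^{n-1})^\top$, so that $\Phi^\top m(\zeta)=\Phi(\zeta)$. Identify the family $(x_q)$ with the vector
$$\sum_q\frac{\sigma\,x_q}{(q-\rho)X'(q)}\,m(q)\in\mathbb R^n .$$
Then $M^\top m(q)=q\,m(q)$, so $M$ is multiplication by $\zeta$ modulo $X$. By (12), $g_0=P^*$. Since $X(0)=-\sigma$, Lagrange interpolation gives
$$s_0=(R-I)\mathbf 1=-\sum_q\frac{\sigma}{qX'(q)}\,m(q)=-m(0).$$

*The first step.* Let $B_0$ be the coefficient matrix of
$$\mathcal B(\zeta,\xi)=\frac{P^*(\zeta)P^*(\xi)-\zeta\xi P(\zeta)P(\xi)}{1-\zeta\xi}.$$
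It is positive definite by the Schur–Cohn theorem applied to $\zeta P$. Since $P^*(0)=1$, we have $\mathcal B(\zeta,0)=P^*(\zeta)$. So $B_0s_0=-g_0$ and $s_0^\top B_0s_0=-g_0^\top s_0=1$.

*The first update.* Differentiating $f(Rx)=\rho^2f(x)$ gives $g_{k+1}=\rho Mg_k$. By (11),
$$y_0=(\rho M-I)P^*=-\sigma(\zeta P-X),\qquad y_0^\top s_0=\sigma^2 .$$
The BFGS update of $B_0$ is therefore $B_0-g_0g_0^\top+y_0y_0^\top/\sigma^2$. Modulo $X(\zeta)$ and $X(\xi)$, its generating polynomial is
$$\mathcal B(\zeta,\xi)-P^*(\zeta)P^*(\xi)+\zeta\xi P(\zeta)P(\xi)=\zeta\xi\,\mathcal B(\zeta,\xi).$$
So the update equals $MB_0M^\top$.

*Later steps.* We have $s_k=R^ks_0$, $y_k=(\rho M)^ky_0$ and $M^\top R=\rho I$. Hence $B_k=M^kB_0(M^k)^\top$ satisfies
$$B_ks_k=-g_k,\qquad-g_k^\top s_k=\rho^{2k},\qquad y_k^\top s_k=\sigma^2\rho^{2k},$$
and its BFGS update is $B_{k+1}$. Finally,
$$\frac{f(x_k)-f(x_{k+1})}{-g_k^\top s_k}=(1-\rho^2)f(\mathbf 1),\qquad\frac{g_{k+1}^\top s_k}{g_k^\top s_k}=1-\sigma^2 .$$
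So the strong Wolfe conditions hold. ∎

In both examples below, the change of variables $x\mapsto B_0^{1/2}x$ makes $B_0=I$ and preserves all the other stated properties.

### Part 1: a polynomial on $\mathbb R^4$

The function $1+\rho^2-2\rho\cos(2\pi/7)-\rho^{11/3}$ equals about $1.5\cdot10^{-4}$ at $0.9036$ and about $-7\cdot10^{-5}$ at $0.9037$. Let $\rho$ be a zero between these points. Put
$$q=\rho^{11/12}e^{i\pi/7},\qquad\omega=e^{2\pi i/7},\qquad T=(\zeta-q)(\zeta-\bar q)=\zeta^2-\tau\zeta+\nu .$$
Then $\sigma=-\nu$, $\sigma^2=\rho^{11/3}\in(0.68,0.70)$, and $N=(\zeta-\omega)(\zeta-\bar\omega)$.

We have $P=\zeta^3+a_2\zeta^2+a_1\zeta+a_0$, where
$$a_2=-\frac\tau\nu\approx-1.977,\qquad a_1=\frac{\rho+\tau(1-\nu)}{\rho\nu}\approx1.575,\qquad a_0=-\frac{1-\nu^2}{\rho\nu}\approx-0.413,$$
each with error below $10^{-3}$. The standard stability conditions for a real cubic hold:
$$|a_0|<1,\qquad|a_0+a_2|<2.4<1+a_1,\qquad|a_1-a_0a_2|<0.8<1-a_0^2 .$$
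So the roots of $P$ lie in the open unit disc.

Formula (12) gives, with errors below $10^{-2}$,
$$E_\omega\approx0.339-0.087i,\qquad E_q\approx0.377-0.582i .$$
Hence $f_0:=\operatorname{Re}E_\omega+\frac1{12}\operatorname{Re}E_q>0.35$, and $(1-\rho^2)f_0>0.06$.

Use the coordinates $(z,w)=(x_q,x_\omega)\in\mathbb C^2$, in which
$$R(z,w)=(\rho^{1/12}e^{-i\pi/7}z,\ \rho\bar\omega w).$$
Put $a=2|E_\omega|^2/f_0$ and $u=2\overline{E_\omega}/a$, so that $E_\omega u=f_0$. Choose $\beta_1,\beta_2\in\mathbb C$ with
$$\beta_1+\beta_2=1-u,\qquad12\beta_2-2\beta_1=E_q/E_\omega .$$
Define
$$f(z,w)=\frac a2\,|w-h(z)|^2,\qquad h(z)=\beta_1z^7\bar z^5+\beta_2\bar z^{12}.$$

This is a real polynomial with $\min f=f(0)=0$. It is globally PŁ, because $|\nabla f|^2\ge|\nabla_wf|^2=2af$. The map $R$ multiplies $w$ and both monomials of $h$ by $\rho\bar\omega$, so $f(Rx)=\rho^2f(x)$.

At $\mathbf 1$ we have $w-h(z)=u$. Hence $f(\mathbf 1)=f_0$ and
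$$Df(\mathbf 1)[\dot z,\dot w]=2\operatorname{Re}\big(E_\omega(\dot w-Dh(1)[\dot z])\big).$$
Now $Dh(1)[1]=12(1-u)$ and $Dh(1)[i]=-iE_q/E_\omega$. Therefore
$$-\operatorname{Re}(E_\omega Dh(1)[1])=12(f_0-\operatorname{Re}E_\omega)=\operatorname{Re}E_q,\qquad-\operatorname{Re}(E_\omega Dh(1)[i])=\operatorname{Re}(iE_q).$$
So $Df(\mathbf 1)[\dot z,\dot w]=2\operatorname{Re}(E_q\dot z+E_\omega\dot w)$, and Lemma 7 applies. The run $R^k\mathbf 1$ converges to $0$, with $f(x_k)=\rho^{2k}f_0$.

### Part 2: sharpness, for all Wolfe constants

Take $\lambda<1$ close to $1$, with $1-\lambda^2\le c_2$. Let $T=\zeta-\lambda$ and $\rho=\lambda^2$. Then $\sigma=\lambda$, and
$$N=\zeta^2-(\lambda^2+\lambda^{-2}-1)\zeta+1,\qquad P=\zeta^2-\frac\zeta\lambda+\frac{1-\lambda^2}{\lambda^3}.$$
For $\lambda$ near $1$, the roots $\omega,\bar\omega$ of $N$ are nonreal and have modulus $1$. Also,
$$0<P(0)<1,\qquad P(-1)>0,\qquad P(1)=\frac{(1-\lambda)(1+\lambda-\lambda^2)}{\lambda^3}>0.$$
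So the roots of $P$ lie in the open unit disc.

Use the coordinates $(t,w)=(x_\lambda,x_\omega)\in\mathbb R\times\mathbb C$, in which $R(t,w)=(\lambda t,\lambda^2\bar\omega w)$. Choose $a>0$ so small that $2(1-\rho^2)|E_\omega|^2/a\ge c_1$.

Choose a smooth function $h:(0,\infty)\to\mathbb C$ with
$$h(\lambda t)=\lambda^2\bar\omega\,h(t),\qquad h(1)=1-\frac{2\overline{E_\omega}}a,\qquad h'(1)=-\frac{E_\lambda}{2E_\omega}.$$
For example, take $t^c$ with $\lambda^c=\lambda^2\bar\omega$, and multiply it by a suitable function of $\log t$ with period $|\log\lambda|$.

Let $\chi$ be a smooth function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Set $H(t,w)=h(t)\chi(|w|^2/t^2)$ for $t>0$, and $H=0$ for $t\le0$. Define
$$f(t,w)=\frac a2\,|w-H(t,w)|^2 .$$

*Regularity.* The function $H$ is smooth away from $0$, and $|D^jH(x)|\lesssim|x|^{2-j}$ for $j\le3$. So near $0$, the $j$th derivative of $f-\frac a2|w|^2$ is $O(|x|^{3-j})$ for $j\le3$. Hence $f$ is $C^2$ with locally Lipschitz Hessian. Since $D_w(w-H)=I+O(|x|)$, we have $|\nabla f|^2\gtrsim f$ near $0$. So $0$ is a PŁ minimizer, and it is a global minimizer.

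*The run.* At $R^k\mathbf 1$ we have $|w|/t=\lambda^k\le1$, so $H=h(t)$ nearby. There $f(Rx)=\rho^2f(x)$. Moreover,
$$f(\mathbf 1)=2|E_\omega|^2/a,\qquad Df(\mathbf 1)[\dot t,\dot w]=E_\lambda\dot t+2\operatorname{Re}(E_\omega\dot w).$$
So Lemma 7 applies, and the run converges to $0$ with $f(x_k)=\rho^{2k}f(\mathbf 1)$.

The matrix $M$ is diagonalizable, with eigenvalues of moduli $\lambda,1,1$. Hence $\kappa(B_k)\asymp\lambda^{-2k}$ and $|g_k|\lesssim\rho^k=\lambda^{2k}$. The product $\kappa(B_k)|g_k|$ is therefore bounded. ∎

Theorem 3 constructs individual runs. It does not decide whether linear convergence can occur for a set of initial data of positive measure.
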